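\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\kappa}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}

\begin{document}

\title{Speed and shape of branching-selection particle systems in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the Durrett--Remenik system and of
$N$-particle branching Brownian motion in $\R^d$ for fitness functions with a
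ridge, such as $F(x)=\min_ix_i$. As $N\to\infty$, the rescaled stationary cloud
fills a truncated superlevel set of $F$, and the speed lost because $N$ is finite
is asymptotic to the principal Dirichlet eigenvalue of the region occupied by the
cloud. For sharp ridges this is the Brunet--Derrida law $(\log N)^{-2}$, with a
constant that depends on the geometry. For rounded ridges, which we treat for
motionless particles, the exponent changes: a parabolic ridge gives
$(\log N)^{-1}$. For sharp ridges we also find the logarithmic delay of the free
boundary in the hydrodynamic equation of the motionless model.
\end{abstract}

\keywords{Branching-selection particle systems, Brunet--Derrida correction,
limit shape, Dirichlet eigenvalue, free boundary problems}
\subjclass[2020]{60J80, 60K35, 35R35}

\maketitle

\section{Introduction}

Consider $N$ particles in $\R^d$ and a fitness function $F:\R^d\to\R$. Every
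particle has children at rate $1$, and a child is displaced from its parent by an
independent vector with law $\rho$. After each birth the least fit of the $N+1$
particles is discarded, ties being resolved by the lexicographic order of
positions. In the Durrett--Remenik model \cite{DR,Atar}, particles never move and
$\rho$ has a density. In $N$-particle branching Brownian motion ($N$-BBM), they
move as independent standard Brownian motions and $\rho=\delta_0$. Write
$X_1(t),\ldots,X_N(t)$ for the positions and $\ell^N_t=\min_iF(X_i(t))$.

For the first model, Atar \cite{Atar} proved that on bounded time intervals the
empirical measure and $\ell^N$ converge to the solution $(u,\ell)$ of a free
boundary problem (FBP), whose integral form is
\begin{equation}\label{fbp}
\begin{cases}\displaystyle
u(x,t)=1_{\{F(x)>\ell_t\}}\Big(u_0(x)+\int_0^t\!\!\int_{\R^d}u(y,s)\rho(x-y)\,dy\,ds\Big),\\[2mm]
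\displaystyle\int_{\R^d}u(x,t)\,dx=1.
\end{cases}
\end{equation}
One of his motivating examples is $F(x)=\min_ix_i$, where survival depends on the
worst of $d$ traits. Large time behavior is left open in \cite{Atar}.

This paper determines how fast such a population adapts, and what it looks like,
when $F$ has a ridge. With a suitable normalization of $F$ and a vector $\theta$
determined by the model, the population occupies a moving copy of
\[
D_N=\{x:F(x)>0,\ \theta\cdot x<\log N\}.
\]
The speed $c_N=\lim_t\ell^N_t/t$ exists for large $N$, tends to an explicit limit
$c$, and satisfies
\begin{equation}\label{slogan}
c-c_N\ \sim\ \text{the principal Dirichlet eigenvalue of }
-\tfrac12\nabla\cdot\Sigma\nabla\text{ in }D_N,
\end{equation}
where $\Sigma$ is an explicit covariance matrix. For example, the planar $N$-BBM
with fitness $\min(x_1,x_2)$ fills a triangle, and
\begin{equation}\label{ex1}
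\lim_{t\to\infty}\frac{\ell^N_t}t=1-\frac{5\pi^2+o(1)}{4\log^2N}.
\end{equation}
The planar Durrett--Remenik system with standard Gaussian $\rho$ and fitness
$x_1-x_2^2$ fills a parabolic segment, and
\begin{equation}\label{ex2}
\lim_{t\to\infty}\frac{\ell^N_t}t=\sqrt e\,\Big(1-\frac{\pi^2+o(1)}{8\log N}\Big).
\end{equation}
Thus stabilizing selection on a second trait changes the order of magnitude of the
finite population effect, even with Gaussian mutations. For \eqref{fbp} with a
sharp ridge we show that $ct-\ell_t\sim(p+d/2)\log t$, where $p$ is the harmonic
exponent of the cone $\{F>0\}$.

In dimension one, the $(\log N)^{-2}$ correction was predicted by Brunet and
Derrida \cite{BD}. B\'erard and Gou\'er\'e \cite{BG} proved it for branching random
walks with selection, using the survival estimate of \cite{GHS}, and Mueller,
Mytnik and Quastel \cite{MMQ} proved it for the noisy FKPP equation. Maillard
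\cite{Mai} described the fluctuations of the $N$-BBM. Mallein \cite{Mal} and, in
continuous time, Ding and Shi \cite{DS} treated general reproduction laws, for
which heavy tails can produce other powers of $\log N$. In particular, the case
$d=1$ of \eqref{slogan} is known. The delay $\frac32\log t$ goes back to Bramson
\cite{Bra}; see \cite{BPT} for the FBP of the one-dimensional $N$-BBM.

In higher dimension, Berestycki and Zhao \cite{BZ} studied the $N$-BBM with linear
fitness and with $F(x)=|x|$. In both cases the speed equals that of the
one-dimensional system. They asked about the long term behavior and the equilibrium
shape for other fitness functions. The case $F(x)=-|x|$, where the cloud does not
travel and the radii evolve autonomously, is treated in \cite{BBNP}. Sharp and
parabolic ridges are also standard test landscapes for evolutionary algorithms
\cite{AM}. We know of no earlier determination of the speed correction or of the
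limit shape for a ridge in dimension $d\ge2$.

The one-dimensional proofs rely on a monotone coupling. This is unavailable here,
since the fitter of two particles need not have the fitter descendants. From
\cite{BG} we retain the observation that the least fitness must cross any line
above which the process without selection keeps more than $N$ particles.
Exponential weights, small deviation estimates and truncated second moments are
also standard tools \cite{GHS,BBS}. The main new step is to prove that the
stationary cloud has height at most $(1+o(1))\log N$. This requires control of
particles that are far ahead but unfit, which do not exist on the line.

The results and an outline of the argument appear in \S\ref{sec2}, and the proofs
in \S\ref{sec3}. Some consequences of the invariance principle are proved in the
appendix.

{\it Notation.} $\B(x,a)$ is the open Euclidean ball. The letters $C,\kap$ denote
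positive constants that may change from line to line. They may depend on the model
and on parameters already fixed, but not on $N$ or on the configuration. Terms
$o(\cdot)$ refer to $N\to\infty$, except where $N$ is fixed or absent.

\section{Assumptions and main results}\label{sec2}

\subsection{Assumptions and the limit domain}

\begin{assumption}\label{A1}
One of the following holds.

(M) The particles are motionless, and $\rho$ has finite exponential moments of all
orders and a density that is bounded away from zero near the origin.

(B) The particles are standard Brownian motions and $\rho=\delta_0$.
\end{assumption}

Put $\Lambda(\vartheta)=\int e^{\vartheta\cdot y}\rho(dy)$ in case (M) and
$\Lambda(\vartheta)=1+|\vartheta|^2/2$ in case (B). Call $\theta\in\R^d$
{\it critical} if $\theta\cdot\nabla\Lambda(\theta)=\Lambda(\theta)$. Each ray
$\{s\omega:s>0\}$ contains a critical vector, found by minimizing
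$\Lambda(s\omega)/s$. For a critical $\theta$ let
\[
c=\Lambda(\theta),\qquad v=\nabla\Lambda(\theta),\qquad \nu=v/c,\qquad
\Sigma=\nabla^2\Lambda(\theta).
\]
Then $\theta\cdot\nu=1$. Write $x=h(x)\nu+x'$, where $h(x)=\theta\cdot x$ is the
{\it height} of $x$ and $x'\in\theta^\perp$. We call $\R\nu$ the {\it axis}.

\begin{assumption}\label{A2}
For some critical $\theta$,
\[
F(x)=h(x)-G(x'),
\]
where $G:\theta^\perp\to[0,\infty)$ is locally Lipschitz, positive away from $0$,
and positively homogeneous of degree $\al\ge1$. In case (B), and when $d=1$, we
take $\al=1$.
\end{assumption}

Neither convexity nor symmetry is assumed. The ridge is {\it sharp} if $\al=1$ and
{\it rounded} if $\al>1$. Define the connected open sets
\[
K=\{F>0\},\qquad D=K\cap\{h<1\},\qquad
\Omega=\begin{cases}D&\al=1,\\ \{x:G(x')<1\}&\al>1,\end{cases}
\]
and let $\la=\la(\Omega)\in(0,\infty)$, where
\[
\la(O)=\inf\Big\{\tfrac12\int\nabla\varphi\cdot\Sigma\nabla\varphi\,dx:\
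\varphi\in C_c^\infty(O),\ \int\varphi^2dx=1\Big\}.
\]
Throughout, $L=\log N$ and $r=L^{1/\al}$. Since $F(x+s\nu)=F(x)+s$, the centered
configuration
\[
\xi_t=\sum_{i=1}^N\delta_{X_i(t)-\ell^N_t\nu}
\]
is a Markov process.

\subsection{Main results}
Assumptions \ref{A1} and \ref{A2} are in force from now on.

\begin{theorem}\label{T1}
For all large $N$, the process $\xi$ has a unique invariant law $\mu_N$, and there
is a constant $c_N$ such that the following holds for every initial configuration.
As $t\to\infty$, the law of $\xi_t$ converges to $\mu_N$ in total variation, and
almost surely $\ell^N_t/t\to c_N$ and $X_i(t)/t\to c_N\nu$ for all $i$. Moreover,
\[
c_N=c-\frac{\la+o(1)}{(\log N)^{2/\al}}\qquad\text{as }N\to\infty.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\sum_i\delta_{x_i}$ have law $\mu_N$, and let $\Phi(x)=h(x)\nu/L+x'/r$. As
$N\to\infty$, the set $\{\Phi(x_1),\ldots,\Phi(x_N)\}$ converges in probability to
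$\overline D$ in the Hausdorff metric. For every open set $O$ that meets $D$,
\[
\frac{\log\#\{i:\Phi(x_i)\in O\}}{\log N}\to1-\inf_{O\cap D}h
\qquad\text{in probability.}
\]
\end{theorem}

If $\al=1$, then $K$ is a Lipschitz cone. Let $p>0$ be the degree of the positive
homogeneous solution of $\nabla\cdot\Sigma\nabla\varphi=0$ in $K$ that vanishes on
$\partial K$.

\begin{theorem}\label{T3}
Assume (M) and $\al=1$. Let $(u,\ell)$ solve \eqref{fbp}, with $u\ge0$ and with
$\ell$ nondecreasing and right-continuous. Suppose that $u_0$ vanishes on
$\{F<\ell_0\}$, that $\int_{\{F>a\}}u_0>0$ for all $a$, and that
$\int e^{(1+\eps)h}u_0<\infty$ for some $\eps>0$. Then, as $t\to\infty$,
\[
\ell_t=ct-\Big(p+\frac d2\Big)\log t+O\big((\log\log t)^3\big).
\]
\end{theorem}

Apart from the exponential moment, these conditions on $(u,\ell)$ and $u_0$ hold
automatically for the hydrodynamic limit of \cite[Theorem 2.2]{Atar}.

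\begin{remark}
Theorem \ref{T1} gives \eqref{slogan}. Indeed, if $\al=1$ then $r^{-1}D_N=\Omega$.
If $\al>1$ then $r^{-1}D_N\subset\Omega$, and for large $N$ this set contains a
translate of any given compact subset of $\Omega$. In both cases
$\la(D_N)\sim\la r^{-2}$.
\end{remark}

\begin{remark}
Multiplying $F$ by a positive constant does not affect the dynamics. Thus
$\min_ix_i$ is covered whenever some critical $\theta$ has positive coordinates
and $v$ is parallel to $(1,\ldots,1)$; one takes $F=(\sum_i\theta_i)\min_ix_i$.
This includes case (B) and every $\rho$ in (M) that is invariant under permutations
of the coordinates. In case (B), $\theta_i=\sqrt{2/d}$, and each coordinate
advances at speed
\[
\sqrt{\frac2d}\,\Big(1-\frac{m_d+o(1)}{2d\log^2N}\Big),
\]
where $m_d$ is the principal Dirichlet eigenvalue of $-\Delta$ in the simplex
$\{x_i>0,\ \sum_ix_i<1\}$. The value $m_1=\pi^2$ gives the classical formula, and
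$m_2=5\pi^2$ gives \eqref{ex1}.

For standard Gaussian $\rho$ one has $|\theta|=1$, $c=\sqrt e$ and
$\Sigma=\sqrt e(I+\theta\theta^{\mathsf T})$, which gives \eqref{ex2}. For this
$\rho$ and $F=\sqrt2\min(x_1,x_2)$, the coefficient $p+d/2$ in Theorem \ref{T3}
equals $1+\pi/\arccos(-1/3)$.
\end{remark}

\begin{remark}
Landscapes with several competing directions, such as $\max_ix_i$, are not covered.
The restriction $\al=1$ in case (B) is used only in Lemma \ref{Lshort}(i). We make
no claim about convergence of $u$ to a traveling wave.
\end{remark}

\subsection{Proof outline}
We work in the frame moving with velocity $v$. There the least fitness is
$b_t=\ell^N_t-ct$, and the sum $Z_t$ of $e^h$ over the population is a
supermartingale.

(a) {\it The boundary cannot fall behind} (\S\ref{sec33}). From any configuration,
enough lineages climb to height $(1-\eps)L$, remain there and come back to force
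$b$ above a line of slope about $-\la r^{-2}$. Repeating this on all smaller
scales shows that $b$ is almost nondecreasing over times $o(Lr^2)$.

(b) {\it The cloud has height $L$} (\S\ref{sec34}). Since $b$ is also bounded
above, it is almost constant on most time windows. On such a window, weight that
stays near the boundary decays very fast, while weight $N^{1+\eps}$ away from the
boundary would produce more than $N$ survivors. Hence
$Z_t\le N^{1+o(1)}e^{b_t}$ most of the time.

(c) {\it Confinement} (\S\ref{sec35}). The height bound gives ergodicity. It also
confines all lineages to a slight enlargement of $D_N$, so that $Z$ decays at rate
about $\la r^{-2}$ at least. This matches (a).

Theorems \ref{T2} and \ref{T3} are deduced from the same estimates in
\S\ref{sec36} and \S\ref{sec37}.

\section{Proof of main results}\label{sec3}

\subsection{Comparison with the free process}\label{sec31}
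The {\it free process} is the branching process without removals. We realize the
$N$-particle system inside it and call its members {\it living}. The {\it lineage}
$X_j(s)$, $s\le t$, of a free particle $j$ present at time $t$ records the position
of $j$ or, before its birth, that of its most recent ancestor born by time $s$. Put
$Y_j(s)=X_j(s)-sv$ and
\[
b_t=\min_{j\text{ living}}F(Y_j(t)),\qquad
Z_t=\sum_{j\text{ living}}e^{h(Y_j(t))},\qquad R_t=\log Z_t-b_t.
\]
Then $R_t$ is a function of $\xi_t$, and $R_t\ge L$ because $h\ge F$. By a
translation along the axis we may always take $b_0=0$. A particle removed at time
$s$ has $F(Y)\le b_s$. This gives the only comparison that we use:
\begin{equation}\label{P}
\parbox{0.8\textwidth}{if the lineage of $j$ is living at time $t_1$ and
$F(Y_j(s))>b_s$ for all $s\in[t_1,t]$, then $j$ is living at time $t$.}
\end{equation}

Let $S$ be the L\'evy process with
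$\log\E_0e^{\vartheta\cdot S_1}=\Lambda(\theta+\vartheta)-\Lambda(\theta)-\vartheta\cdot v$.
It is centered and has covariance $\Sigma$. In case (B) it is a Brownian motion.
In case (M) it has drift $-v$ and jumps with intensity $e^{h(y)}\rho(dy)$. For the
free process started from one particle at $x$, the many-to-one formula states that
\begin{equation}\label{m21}
\E\sum_je^{h(Y_j(t))}f(Y_j(s),s\le t)=e^{h(x)}\E_xf(S_s,s\le t),\qquad f\ge0.
\end{equation}
In particular $Z$ is a supermartingale, so
\begin{equation}\label{doob}
\PP\big(\sup_tZ_t>yZ_0\big)\le1/y,\qquad \E\log^+(Z_t/Z_0)\le1.
\end{equation}

A {\it tube} is a measurable family of sets $(U_s)_{s\le t}$. A path {\it follows}
the tube if it lies in $U_s$ at every time $s\le t$.

\begin{lemma}\label{Ltube}
Start the free process from $x_1,\ldots,x_n$. For each $i$ let $(U^i_s)_{s\le t}$
be a tube that $S$, started at $x_i$, follows with probability at least $Q$.
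Suppose that $h\le h(x_i)+H$ on every $U^i_s$ and that $h\le h(x_i)+H'$ on
$U^i_t$. Then, with probability at least
\[
1-\exp\Big(-\frac{nQ^2e^{-H}}{8(1+2ct)}\Big),
\]
there are at least $\frac12nQe^{-H'}$ particles at time $t$ whose paths $Y_j$
follow the tubes of their ancestors.
\end{lemma}

\begin{proof}
Let $V_i$ be the sum of $e^{h(Y_j(t))-h(x_i)}$ over the descendants of $x_i$ that
follow $U^i$. By \eqref{m21}, $Q\le\E V_i\le1$. The diagonal terms of $V_i^2$ have
mean at most $e^H$. Group the other terms by the birth at which the two lineages
separate. By \eqref{m21}, a birth from a parent at $y$ contributes in mean at most
\[
2e^{2h(y)-2h(x_i)}\int e^{h}d\rho\le2c\,e^He^{h(y)-h(x_i)}.
\]
Summing over parents and integrating over time gives $\E V_i^2\le(1+2ct)e^H$. For
independent nonnegative variables, Chernoff's bound and $e^{-y}\le1-y+y^2/2$ give
\[
\PP\Big(\sum V_i\le\tfrac12\sum\E V_i\Big)\le
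\exp\Big(-\frac{(\sum\E V_i)^2}{8\sum\E V_i^2}\Big).
\]
Finally, each particle contributes at most $e^{H'}$ to $\sum V_i$.
\end{proof}

\subsection{Estimates for a single lineage}\label{sec32}
By Assumption \ref{A2}, $\kap|x'|^\al\le G(x')\le C|x'|^\al$ and
\begin{equation}\label{lip}
|F(x+y)-F(x)|\le C(1+|x'|+|y|)^{\al-1}|y|.
\end{equation}
Also $F(sx)\ge sF(x)$ for $s\in[0,1]$, so that
\begin{equation}\label{star}
sK+a\nu\subset K,\qquad 0<s\le1,\ a\ge0.
\end{equation}
Let $\beta=1/2$ if $\al=1$ and $\beta=1$ otherwise. Call $U$ {\it admissible} if it
is bounded, open and connected, $0\in U$, and $\overline U\subset\Omega-\beta\nu$.
Write $S^\gam_s=S_s+\gam s\nu$, and define the boundary layer
\[
\Gamma_\eta=\{x:\operatorname{dist}(x,\{|F|\le\eta L\})\le\eta r\}.
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{Lwalk}
(i) For each $a_*>0$ there is $q>0$ such that, for $a\ge a_*$ and $|y|\le3a$,
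\[
\PP_0\big(\sup_{s\le a^2}|S_s-sa^{-2}y|<a/2\big)\ge q.
\]

(ii) For each $\eps>0$ there is an admissible $U$ with the following property. For
every small $\kap_0>0$ and all large $w$,
\[
\PP_x\big(S^\gam_s\in wU\text{ for }s\le t,\ |S^\gam_t|<\kap_0w\big)
\ge e^{-(\la+\eps)t/w^2}
\]
whenever $|x|<\kap_0w$, $t\ge w^2\log w$ and $0\le\gam\le(\la+1)w^{-2}$.

(iii) For each $\eps>0$, all large $w$, and all $x$ and $t$,
\[
\PP_x(S_s\in w\overline\Omega\text{ for }s\le t)\le Ce^{-(\la-\eps)t/w^2}.
\]

(iv) $\lim_{\eta\to0}\limsup_N\sup_x\PP_x(S_{r^2}\in\Gamma_\eta)=0$.
\end{lemma}

We call the event in (i) a {\it step of size $a$}. It takes time $a^2$ and brings
the process to within $a/2$ of any prescribed target at distance at most $3a$. The
next lemma uses such steps to connect an arbitrary point of $K$ to a wide part of
$K$. Its constants and thresholds do not depend on $x$ or $w$.

\begin{lemma}\label{Lfun}
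Let $U$ be admissible. For $F(x)\ge0$ and $w\ge1$ there is a point $z$ with
$h(z)=h(x)+\beta w^\al$, lying on the axis if $|x'|\le w$, such that:

(i) $|z-x|\le Cw^\al$, and $\B(x+s(z-x),\kap sw)\subset K$ for $0<s\le1$.

(ii) $z+wU\subset K$ if $w$ is large.

(iii) Fix $a_0>0$ and then a sufficiently small $\kap_0>0$. Let
$\B(x,a_0)\subset K$, let $w$ be large and $0\le\gam\le(\la+1)w^{-2}$. There is a
time $t_1\le Cw^{\al+1}\log w$ with the following property. From any point of
$\B(x,\kap_0)$, with probability at least $\exp(-Cw^{\al-1}\log w)$, the process
$S^\gam$ is in $\B(z,\kap_0w)$ at time $t_1$, having stayed in $K$ and within
$4\kap_0w$ of the segment $[x,z]$. The same holds with the two balls interchanged.
\end{lemma}

\begin{proof}
With $A\ge1$ to be chosen, put $\phi=\min(1,Aw/|x'|)$ and
\[
z=x-\phi x'+\beta w^\al\nu,\qquad x_s=x+s(z-x).
\]
Since $h(x)\ge G(x')$ and $(1-s\phi)^\al\le1-s\phi$,
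\[
F(x_s)\ge s\big(\beta w^\al+\phi G(x')\big)\ge\kap sw(w+|x'|)^{\al-1}.
\]
For the last inequality use the first summand if $|x'|\le w$ and the second
otherwise. Now (i) follows from \eqref{lip}.

If $\phi<1$, then $F(z)\ge\kap Aw(w+|x'|)^{\al-1}$ with $\kap$ independent of $A$.
By \eqref{lip}, (ii) holds in this case once $A$ is large in terms of $U$. If
$\phi=1$, then
\[
F(z+wy)\ge\beta w^\al+wh(y)-w^\al G(y'),\qquad y\in U.
\]
For $\al=1$ the right side is $wF(y+\beta\nu)>0$. For $\al>1$ it is positive for
large $w$, because $\sup_{y\in U}G(y')<1$. This proves (ii).

For (iii), note that $x_s=(1-s\phi)x+s(\phi h(x)+\beta w^\al)\nu$. Hence
\eqref{star} gives $\B(x_s,(1-s)a_0)\subset K$. Together with (i), this shows that
for small $\kap_0$,
\[
\B(x_s,4a(s))\subset K,\qquad\text{where } a(s)=\kap_0(1-s+sw).
\]
Let $s_0=0$ and $s_{j+1}=\min(1,s_j+a(s_j)/|z-x|)$. Since
$\beta w^\al/|\theta|\le|z-x|\le Cw^\al$, the ratio $a(s_{j+1})/a(s_j)$ is at most
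$2$, and it is at least $1+\kap w^{1-\al}$ unless $s_{j+1}=1$. So $s_j$ reaches $1$
after at most $Cw^{\al-1}\log w$ iterations.

Consider the balls $\B(x_{s_j},a(s_j))$. A step of size $a=a(s_j)$ leads from ball
$j$ to ball $j+1$, or back, without leaving $\B(x_{s_j},4a)$. This remains true for
$S^\gam$, because the drift contributes $\gam a^2|\nu|\le a/2$ for large $w$. Each
step has probability at least $q$ and lasts at most $w^2$, and (iii) follows from
the Markov property.
\end{proof}

\subsection{A lower bound on the motion of the boundary}\label{sec33}
We begin with two short time estimates. Let
$\chi_k=\sup\{b_s-b_t:k\le s\le t\le k+1\}$.

\begin{lemma}\label{Lshort}
The following hold for every initial configuration with $b_0=0$ and $N\ge2$.

(i) $\PP(\chi_k>C\sqrt L+y)\le e^{-\kap y^2}$ for all $k$ and $y\ge0$.

(ii) There are constants $t_0,a_0,q_0>0$ such that, with probability at least
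$1-2e^{-\kap N}$, either $b_{t_0}\ge0$ or at least $q_0N$ living particles satisfy
$\B(Y_j(t_0),a_0)\subset K$.
\end{lemma}

\begin{proof}
(i) In case (M), $\ell^N$ is nondecreasing, so $\chi_k\le c$. In case (B), $F$ is
Lipschitz. Hence $\chi_k$ is at most a constant times the largest oscillation on
$[k,k+1]$ of a free lineage $Y_j$ that is living at time $k$. The expected number
of such lineages with oscillation above $y$ is at most $CNe^{-\kap y^2}$.

(ii) Lemma \ref{Lfun}(i) with $w=1$ gives a uniform cone condition: if $F(x)\ge0$,
there is a unit vector $\omega$ with $\B(x+s\omega,\kap s)\subset K$ for
$0<s\le\kap$.

In case (M), every parent has $F\ge0$. So, for some $a_0,q_1>0$, each child has
conditional probability at least $q_1$ of being born at a point $y$ with
$\B(y,2a_0)\subset K$. Take $t_0=a_0/|v|$. The number of such children by time
$t_0$ dominates a Poisson variable with mean $q_1t_0N$. Each of them has
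$\B(y-t_0v,a_0)\subset K$, and in particular $F(y)>ct_0$. If $b_{t_0}<0$, none of
them has been removed.

In case (B), take $a_0$ to be a small multiple of $\sqrt{t_0}$. By the cone
condition and Brownian scaling, each initial particle of the free process satisfies
$\B(Y_j(t_0),a_0)\subset K$ with probability at least $q_1>0$, where $q_1$ does not
depend on the small number $t_0$. These events are independent. The number of
removals by time $t_0$ is Poisson with mean $Nt_0$, so it suffices to take
$t_0<q_1/4$.
\end{proof}

Fix $\eps\in(0,1)$ and set
\[
\gam(w)=(\la+\eps)w^{-2},\qquad \tau(w)=w^{\al+1}\log^2w,\qquad
w_*=((1-\eps)L)^{1/\al}.
\]

\begin{lemma}\label{Lren}
There is $w_0$ such that for large $N$, all $w\in[w_0,w_*]$ and every initial
configuration,
\[
\PP\big(b_t<b_0-\gam(w)t\text{ for all }t\in[t_0,\tau(w)]\big)\le\exp(-N^{\eps/4}).
\]
\end{lemma}

\begin{proof}
Take $b_0=0$, and write $\gam=\gam(w)$ and $t=\tau(w)-t_0$. By Lemma
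\ref{Lshort}(ii) we may suppose that at time $t_0$ there are at least $q_0N$ living
particles at points $x$ with $\B(x,a_0)\subset K$. Choose $U$ from Lemma
\ref{Lwalk}(ii) with $\eps/4$ in place of $\eps$.

For each such $x$, let $z$ be given by Lemma \ref{Lfun}. Require $S^\gam$ to pass
from $x$ to $\B(z,\kap_0w)$ in time $t_1$, to spend time $t-2t_1$ in $z+wU$ ending
in the same ball, and to return to $\B(x,\kap_0)$ in time $t_1$. This defines a
tube $(U_s)_{s\le t}$ inside $K$. As $w^{\al-1}\log w$ is negligible compared with
$t/w^2$ for large $w$, the process $S^\gam$ follows the tube with probability at
least
\[
Q=e^{-(\la+\eps/2)t/w^2},
\]
provided $w_0$ is large. Note that $Q\ge N^{-o(1)}$ uniformly in $w\le w_*$. On the
tube, $h-h(x)$ is at most $w$ if $\al=1$, and at most $w^\al+Cw$ if $\al>1$.

Apply Lemma \ref{Ltube} to the tubes $U_s-\gam s\nu$, with $H=(1-\eps/2)L$ and
$H'=C-\gam t$. Except with probability $\exp(-N^{\eps/2-o(1)})$, the number of free
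particles that follow them is at least
\[
\tfrac12q_0N\exp\big(\tfrac12\eps t/w^2-C\big),
\]
which exceeds $N$ if $w_0$ is large. Their lineages satisfy
$F(Y_j(t_0+s))>-\gam s$. On the event in the statement they would all be living, by
\eqref{P}, which is impossible.
\end{proof}

\begin{lemma}\label{Lmon}
For every $\eps>0$, uniformly in the initial configuration,
\[
\E\sup_{0\le s\le t\le L^4}\big[b_s-b_t-(\la+\eps)r^{-2}(t-s)\big]=o(L).
\]
\end{lemma}

\begin{proof}
As $\eps$ is arbitrary, we may replace $(\la+\eps)r^{-2}$ by $\gam(w_*)$. Call the
numbers $2^{-i}w_*\ge w_0$, $i\ge0$, {\it scales}. Fix integers $0\le k<m\le L^4$,
and define stopping times starting from $k$ as follows. At the current time $s$,
choose the largest scale $w$ with $\tau(w)\le m-s$. Move to the first
$s'\in[s+t_0,s+\tau(w)]$ with $b_{s'}\ge b_s-\gam(w)(s'-s)$. There are at most
$L^4/t_0$ moves. By Lemma \ref{Lren}, all moves for all pairs $(k,m)$ are possible,
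except with probability $CL^{12}\exp(-N^{\eps/4})$.

The procedure ends at a time $s^*\in[m-\tau(2w_0),m]$. The total time spent on a
scale $w<w_*$ is at most $\tau(2w)$. Therefore
\begin{equation}\label{chain}
b_k-b_{s^*}\le\gam(w_*)(m-k)+\sum_{\text{scales }w<w_*}\gam(w)\tau(2w),
\end{equation}
and the sum is at most $Cr^{\al-1}\log^3r=o(L)$.

Let $\chi=\max_{k\le L^4}\chi_k$, so that $\E\chi^2\le CL$ by Lemma
\ref{Lshort}(i). Passing from $s^*$ to $m$, and from integer to real times, costs
at most $C\chi$. On the exceptional event the supremum is at most $(L^4+1)\chi$,
and its contribution is negligible by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The height of the cloud}\label{sec34}
We first show that weight away from the boundary turns into particles within time
$O(L)$.

\begin{lemma}\label{Lgrow}
Fix $\eta\in(0,1)$ and $\zeta\in[0,1]$. Start the free process from finitely many
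points $x_i$ with
\[
\B(x_i,\eta r)\subset K,\qquad\sum_ie^{h(x_i)}\ge N^{\zeta+3\eta}.
\]
There is a time $t\le CL$, determined by these points, such that with probability
$1-o(1)$ more than $N^\zeta$ particles at time $t$ satisfy $\B(Y_j(s),1)\subset K$
for all $s\le t$. The error is uniform in the points $x_i$.
\end{lemma}

\begin{proof}
There are $m\in[0,3L]$ and $n\ge1$ with $ne^m\ge N^{\zeta+2\eta}$ such that $n$ of
the points have height at least $m$. This is clear if some height is at least
$(\zeta+2\eta)L$. Otherwise it follows by sorting the heights into unit intervals.
If $m\le\eta L$, take $t=0$. So let $m>\eta L$. It suffices to show that each of
these $n$ points has, with probability $1-o(1)$, at least $e^{m-\eta L}$
descendants of the required kind, at a time depending only on $m$ and $N$. By
Markov's inequality at least half of them then succeed with probability $1-o(1)$.

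Let $x$ be one of the points, and put $y=x/h(x)$ and $\eta'=\eta/7$. Then $h(y)=1$,
and $|y|\le C_1$ for a constant $C_1$, because $G(x')\le h(x)$ and $h(x)\ge1$. By
\eqref{star}, $K$ contains the $\eta\eta'r$-neighborhood of the segment
\[
I=\{x-sy:0\le s\le(1-\eta')m\}.
\]

For $a\ge1$ put $g=a/C_1$, and for any $x_0$ consider the balls
$B_i=\B(x_0-igy,a)$. A sequence of $k$ steps of size $a$ leads from any point of
$B_i$ to $B_{i+k}$. Apply Lemma \ref{Ltube} to one particle, with $Q=q^k$,
$H=5a|\theta|$ and $H'=2a|\theta|-kg$. With probability at least
$\pi_0=Q^2e^{-H}/(16(1+2cka^2))$, the particle has at least
$n_0=\lceil\frac12Qe^{-H'}\rceil$ descendants that make these steps. Here $q$ does
not depend on $a$. Choose $a$ so that $3\log(1/q)<\eta'g/2$, and then $k$ so large
that
\[
\pi_0n_0>e^{(1-\eta')kg}.
\]
Iterating, we dominate a Galton--Watson process in which an individual has $n_0$
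children with probability $\pi_0$ and none otherwise. Its law does not depend on
$x$, $x_0$ or $N$. Let $J=\lfloor(1-\eta')m/(kg)\rfloor$. With probability bounded
away from zero, generation $J$ has size at least
$e^{(1-\eta')kgJ}\ge e^{m-\eta L}$.

Finally, first run the free process from $x$ for a time $t_2(N)\le L$ that tends to
infinity so slowly that, with probability $1-o(1)$, all lineages stay within $o(r)$
of $x$. The number of particles at time $t_2$ tends to infinity in probability. Use
each of them as $x_0$. By independence, one of them succeeds with probability
$1-o(1)$. All lineages involved stay within $o(r)$ of $I$, and the total time is
$t_2+Jka^2\le CL$.
\end{proof}

For $\eta,\delta\in(0,1/6)$ put $n=\lfloor\delta L\rfloor$ and $T=nr^2$. With
$b_0=0$, call a living particle {\it interior} if
$\B(Y_j,\eta r)\subset K+\eta L\nu$. Let $Z^\circ_k$ be the contribution of the
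interior particles to $Z_{kr^2}$, and let $Z^\circ=\max_{1\le k\le n}Z^\circ_k$.
Define
\[
\calE=\Big\{\sup_{t\le3T}|b_t|\le\eta L\Big\},\qquad
\calG=\calE\cap\{R_T\le(1+6\eta)L\}\cap\{Z^\circ\ge N^{1-2\eta}\}.
\]
A subscript $i$ on an event refers to the system restarted from $\xi_{3iT}$.

\begin{lemma}\label{Lheight}
Let $\eps>0$. If $\eta$ is small enough, then $\delta$ is small enough, and then
$N$ is large enough, we have for every initial configuration
\[
\liminf_{J\to\infty}\frac1J\sum_{i<J}\PP(\calG_i)\ge1-\eps.
\]
\end{lemma}

\begin{proof}
Let $M$ be a large constant. By Lemma \ref{Lwalk}(iv), for small $\eta$ and large
$N$,
\begin{equation}\label{layer}
\sup_x\PP_x(S_{r^2}\in\Gamma_\eta)\le e^{-M}.
\end{equation}
Let $\calD=\{Z_T\ge e^{-Mn/2}Z_0\}$.

Step 1. {\it The events $\calE$ and $\calD$ occur on most windows.}
Let $\Delta=\sup_{s\le t\le3T}(b_s-b_t)$. By Lemma \ref{Lmon}, $\E\Delta\le C_0n$
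for large $N$, where $C_0=3\la+4$. We have
\[
\sup_{t\le3T}|b_t-b_0|\le b_{3T}-b_0+2\Delta.
\]
Apply this on each window and sum. Since $\E b_t\le\E\log Z_t\le\log Z_0$,
\[
\eta L\sum_{i<J}\PP(\calE_i^c)\le R_0+2C_0nJ.
\]
Next let $y_i=\log Z_{iT}$. We have $\E(y_{i+1}-y_i)^+\le1$ by \eqref{doob}, and
$\E y_{3J}\ge\E b_{3JT}\ge b_0-C_0nJ$. Hence
\[
\frac{Mn}2\sum_{i<J}\PP(\calD_i^c)\le\sum_{i<3J}\E(y_{i+1}-y_i)^-\le3J+R_0+C_0nJ.
\]
So the upper Ces\`aro limit of $\PP(\calE_i^c\cup\calD_i^c)$ is at most
$2C_0\delta/\eta+4C_0/M$. This is less than $\eps/2$ if $M$ is large and
$\delta/\eta$ is small.

Step 2. {\it Uniformly in the initial configuration,
$\PP((\calE\cap\calD)\setminus\calG)=o(1)$.}
At the first $k\le n$ with $Z^\circ_k\ge N^{1+4\eta}$, if there is one, apply Lemma
\ref{Lgrow} with $\zeta=1$ to the interior particles, translated by $-\eta L\nu$.
With probability $1-o(1)$ they have, within time $CL\le T$, more than $N$
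descendants whose lineages stay in $\{F>\eta L\}$. By \eqref{P} this cannot happen
on $\calE$. Thus
\begin{equation}\label{zo}
\PP(\calE,\ Z^\circ\ge N^{1+4\eta})=o(1).
\end{equation}

On $\calE$, a living particle that is not interior lies in $\Gamma_\eta$, by
continuity of $F$. So on $\calE$ we have $Z_T\le V_0+\sum_{k=1}^nV_k$, where each
$V_k$ is a sum of $e^{h(Y_j(T))}$ over free particles. In $V_0$ we take those whose
lineages lie in $\Gamma_\eta$ at all the times $r^2,2r^2,\ldots,nr^2$. In $V_k$,
$k\ge1$, we take the descendants of the particles that are interior at time $kr^2$.
By \eqref{m21} and \eqref{layer}, $\E V_0\le e^{-Mn}Z_0$, and the conditional mean
of $V_k$ at time $kr^2$ is $Z^\circ_k$. By Markov's inequality, on $\calE$ and
outside an event of probability $o(1)$,
\[
Z_T\le Le^{-Mn}Z_0+L^3Z^\circ.
\]
On $\calD$ the first term is at most $Z_T/2$, so $Z_T\le2L^3Z^\circ$. Now
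\eqref{zo} and $b_T\ge-\eta L$ give $R_T\le(1+6\eta)L$. Also
$Z_T\ge Ne^{b_T}\ge N^{1-\eta}$ gives $Z^\circ\ge N^{1-2\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{sec35}

Step 1. {\it Ergodicity.}
Let $\calC$ be the set of centered configurations with $R\le2L$. Their particles
lie in the compact set $\{F\ge0,\ h\le2L\}$. We claim that there is a probability
measure $\mathfrak m$ such that for each $t>0$ and some $\eps_{N,t}>0$,
\begin{equation}\label{minor}
\PP(\xi_t\in\cdot\mid\xi_0)\ge\eps_{N,t}\,\mathfrak m,\qquad\xi_0\in\calC.
\end{equation}
It suffices to bound the law of the uncentered positions from below by a multiple
of Lebesgue measure on a fixed product of $N$ balls. In case (B), consider the
event that no birth occurs.

In case (M), let $x$ be the fittest particle. Parametrize by $[0,1]$ the segment
from $x$ to $(2L+1)\nu$, and also the segment from $(2L+1)\nu$ to $(2L+2)\nu$.
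Along each of them $F$ increases at rate at least $1$. Cut each segment into
$m\ge N$ equal pieces, and put a ball of radius $a$ at the end of each piece.
Choose $m$ large and then $a$ small, uniformly in $x$. Then $F$ strictly increases,
and $\rho$ is bounded below, for every jump from $x$ to the first ball or from one
ball to the next. Consider the event that exactly $2m$ births occur by time $t$,
each from the currently fittest particle into the next ball. It leaves one particle
in each of the last $N$ balls, with a joint density bounded below. This proves
\eqref{minor}.

Take $T$ from Lemma \ref{Lheight} with $\eps=1/2$, and fix a large $N$. From every
state, the chain $(\xi_{iT})$ reaches $\calC$ with probability at least $1/2$.
Hence it visits $\calC$ infinitely often. By \eqref{minor} with $t=T$ and $t=2T$,
it is Harris recurrent and aperiodic. By Lemma \ref{Lheight} and \eqref{minor}, the
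expected number of regenerations grows linearly, so the mean time between them is
finite.

An aperiodic positive Harris chain converges in total variation to its unique
invariant law \cite[Theorem 13.3.3]{MT}. Call this law $\mu_N$. Its image under the
time $s$ transition kernel is also invariant for the chain, so it equals $\mu_N$.
Convergence in continuous time follows, as the distance to an invariant law is
nonincreasing.

Write $\PP_\mu$ for the law of the stationary process with $b_0=0$. For the
parameters of Lemma \ref{Lheight}, that lemma and the convergence just proved give
$\PP_\mu(\calG)\ge1-\eps$. By stationarity of $R$ and \eqref{doob}, it follows that
\begin{equation}\label{height}
\PP_\mu\big(\sup_tZ_t\le N^{1+\eta}\big)\to1\qquad\text{for every }\eta>0.
\end{equation}

Step 2. {\it Existence of the speed.}
Here $N$ is fixed. Under $\PP_\mu$ the unit increments of $b$ and of $\log Z$ are
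stationary, and they are ergodic by Step 1. Those of $b$ have integrable negative
part by Lemma \ref{Lshort}(i). Those of $\log Z$ have integrable positive part by
\eqref{doob}. So $b_k/k$ and $k^{-1}\log Z_k$ converge almost surely to the
respective means, which lie in $(-\infty,\infty]$ and $[-\infty,\infty)$. The
difference $R_k/k$ tends to $0$ in probability. Hence the two means are equal and
finite. Denote them by $c_N-c$, so that for integer $k$,
\begin{equation}\label{mean}
\E_\mu b_k=\E_\mu\log(Z_k/Z_0)=(c_N-c)k.
\end{equation}

Lemma \ref{Lshort}(i), \eqref{doob} and the Borel--Cantelli lemma allow us to
interpolate. Thus $\ell^N_t/t\to c_N$ and $R_t/t\to0$ almost surely. Every atom $x$
of $\xi_t$ satisfies $0\le G(x')\le h(x)\le R_t$, so $X_i(t)/t\to c_N\nu$. These
events are invariant under time shifts and under translations along the axis. By
Step 1 they have probability one from every initial configuration.

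Step 3. {\it Lower bound.}
Take $k=\lfloor L^4\rfloor$ in \eqref{mean}. By Lemma \ref{Lmon},
\[
c_N\ge c-(\la+\eps)r^{-2}-o(L^{-3})\qquad\text{for every }\eps>0.
\]

Step 4. {\it Upper bound.}
Fix a small $\eta>0$, and let $k=\lfloor\eta Lr^2/(\la+2)\rfloor$ and
$w=(1+2\eta)^{1/\al}r$. By Lemma \ref{Lmon} and \eqref{height}, with
$\PP_\mu$-probability $1-o(1)$ all living particles remain during $[0,k]$ in
\[
\{F\ge-\eta L,\ h\le(1+\eta)L\}\subset w\overline\Omega-\eta L\nu.
\]
On this event $Z_k$ is at most the sum of $e^{h(Y_j(k))}$ over the free lineages
that stay in this set. By \eqref{m21} and Lemma \ref{Lwalk}(iii), the mean of that
sum given $\xi_0$ is at most $CZ_0e^{-(\la-\eta)k/w^2}$. So with probability
$1-o(1)$,
\[
\log(Z_k/Z_0)\le-(\la-\eta)k/w^2+\log L.
\]
Since $k/w^2$ is of order $L$, \eqref{doob} and \eqref{mean} give
\[
c_N-c\le-(1-o(1))(\la-\eta)(1+2\eta)^{-2/\al}r^{-2}.
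\]
Letting $\eta\to0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}\label{sec36}
Note that $F\circ\Phi=F/L$ and $h\circ\Phi=h/L$. By \eqref{height}, with
probability $1-o(1)$ all the points $\Phi(x_i)$ lie in $\{F\ge0,\ h\le1+\eta\}$,
and for every $a$ at most $N^{1+\eta-a}$ of them have height at least $a$. This
gives the upper bounds in both assertions.

For the lower bounds, fix $y\in D$ and $0<\eps<\frac15\min(F(y),1-h(y))$. By
compactness of $\overline D$, it suffices to show that with probability at least
$1-\eps-o(1)$, at least $N^{1-h(y)-3\eps}$ of the points $\Phi(x_i)$ lie in
$\B(y,\eps)$. We prove this for $\xi_{3T}$ under $\PP_\mu$. Take $\eta$ small in
terms of $\eps$ and then $\delta$ small, so that in particular
$\PP_\mu(\calG)\ge1-\eps$. Write $K'=K+\eta L\nu$.

At the first $k\le n$ with $Z^\circ_k\ge N^{1-2\eta}$, apply Lemma \ref{Lgrow} with
$\zeta=1-6\eta$ to the interior particles, translated by $-\eta L\nu$. This yields
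a stopping time $\sigma$. On $\calG$, outside an event of probability $o(1)$, we
have $\sigma\le2T$, and by \eqref{P} there are at that time at least $N^{1-6\eta}$
living particles with $\B(Y_j,1)\subset K'$. By \eqref{height} we may assume that
at least half of them have height at most $8\eta L$.

Let $x$ be the position of one of these, and let $w=(\eps L)^{1/\al}$. For small
$\eta$ we have $|x'|\le w$. So Lemma \ref{Lfun}(iii), translated to $K'$, leads
from $x$ to a ball $\B(z,\kap_0w)$, where $z$ is on the axis and
$\eps L/2\le h(z)\le2\eps L$. This takes time $o(T)$ and has probability
$N^{-o(1)}$.

On the segment from $z$ to $\Phi^{-1}y$ we have $F\ge\eps L/2$, because
$F((1-s)z+s\Phi^{-1}y)\ge(1-s)h(z)+sLF(y)$. Follow this segment by steps of size
$a$, and then keep making steps with target $\Phi^{-1}y$ until time $3T$. Here
$a\in[\kap_0w,2\kap_0w]$ is chosen so that the remaining time is a multiple of
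$a^2$. Traversing the segment takes $O(L/r)=o(L)$ steps. The total number of steps
is of order $\delta L$, with constants independent of $\delta$. Hence, for small
$\delta$, the whole tube is followed with probability at least $Q=N^{-\eps}$.

By \eqref{lip}, if $\kap_0$ is small in terms of $\eps$, the tube lies in
$K'\cap\{h\le(h(y)+\eps)L\}$ and ends in $\Phi^{-1}\B(y,\eps/2)$. Apply Lemma
\ref{Ltube} at time $\sigma$ with $H=H'=(h(y)+\eps)L$. Since
$1-6\eta-h(y)-3\eps>0$, with probability $1-o(1)$ at least $N^{1-h(y)-3\eps}$
particles follow the tubes. On $\calG$ they are living, by \eqref{P}. Centering by
$b_{3T}\nu$ moves their images under $\Phi$ by at most $\eta|\nu|<\eps/2$.\qed

\subsection{Proof of Theorem \ref{T3}}\label{sec37}
Now let $b_t=\ell_t-ct$. Let $W$ be a Brownian motion with covariance $\Sigma$. We
use two known results.

First, let $E\subset K$ be compact. The transition density of $W$ killed on leaving
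$K$ satisfies
\begin{equation}\label{cone}
\kap t^{-p-d/2}\le p_K(t,x,y)\le Ct^{-p-d/2},\qquad x,y\in E,\ t\ge1,
\end{equation}
by the eigenfunction expansion in \cite[Lemma 1]{BS}. Second, $S$ and $W$, started
at the same point, can be coupled on $[0,t]$, $t\ge2$, so that
\begin{equation}\label{kmt}
\PP\big(\sup_{s\le t}|S_s-W_s|>C\log t+y\big)\le Ce^{-\kap y},\qquad y\ge0.
\end{equation}
At integer times this is the theorem of \cite{Zai}, and the oscillations over unit
intervals have exponential tails. The use of strong approximation for walks in
cones follows \cite{DW}.

Step 1. {\it Rough bounds.}
Since $\ell$ is nondecreasing, \eqref{fbp} can be restarted at any time $s$.
Iterating it shows that $u$ is the mean density of the free process killed when
$F\le\ell$. By \eqref{m21}, for $s<t$,
\begin{equation}\label{fk}
1=\int u(x+sv,s)\,\E_x\big[e^{h(x)-h(S_{t-s})};\
F(S_{s'})>b_{s+s'}\text{ for }s'\le t-s\big]dx.
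\end{equation}
Taking $s=0$ and using $h\ge F$ gives $b_t\le C_2:=\log\int e^hu_0$.

Lemma \ref{Lren} has a deterministic counterpart for all large $w$. Restart and
translate so that $b_0=0$, and suppose that $b_t<-\gam(w)t$ on $[t_0,\tau(w)]$. As
in Lemma \ref{Lshort}(ii), equation \eqref{fbp} gives $u(\cdot+t_0v,t_0)$ mass at
least $q_1t_0$ on $\{x:\B(x,a_0)\subset K\}$. Restrict \eqref{fk}, between the
times $t_0$ and $\tau(w)$, to the tubes of Lemma \ref{Lren}. This gives
\[
1\ge q_1t_0\exp\big(\tfrac12\eps(\tau(w)-t_0)/w^2-C\big),
\]
which is false for large $w$.

Now chain over the scales $2^iw_0$ as in \eqref{chain}. Between times $s$ and $t$,
$O(\log(2+t-s))$ scales are used, and each costs $\gam(w)\tau(2w)\le C\log^2w$. The
last interval, of bounded length, costs $O(1)$ by monotonicity of $\ell$. Hence
\begin{equation}\label{rough}
b_s\le b_t+C\log^3(2+t-s),\qquad0\le s\le t.
\end{equation}
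Put $a=\log^4t$. Then $\sup_{s\le t}|b_s|=o(a)$ as $t\to\infty$.

Step 2. {\it Upper bound.}
Multiply \eqref{fk}, with $s=0$, by $e^{b_t}$. On the event in \eqref{fk} we have
$e^{b_t-h(S_t)}\le1$. The parts where $h(x)>a$, or $h(S_t)>a$, or
$\sup_{s\le t}|S_s-W_s|>a$ contribute at most $Ce^{-\kap a}$. On the remaining part
$|x|,|S_t|\le Ca$ and $F(S_s)\ge-a$ for $s\le t$. So, for a constant $C'$, the path
$W+C'a\nu$ stays in $K$ and has both endpoints in $aE$, where $E\subset K$ is a
fixed compact set. By scaling and \eqref{cone},
\[
e^{b_t}\le C(a^2/t)^{p+d/2}+Ce^{-\kap a}.
\]
Thus $b_t\le-(p+d/2)\log t+C\log\log t$.

Step 3. {\it Lower bound.}
By \eqref{rough}, $b_s\le\hat b:=b_t+C\log^3a$ for $s\in[t-a^3,t]$. There is a
bounded set of positive $u_0$-mass whose points satisfy
$\B(x,1)\subset K+C_2\nu$. Choose $\hat x=(\hat b+C)\nu$ with
$\B(\hat x,1)\subset K+\hat b\nu$. Apply Lemma \ref{Lfun}(iii) with $w=a$, once to
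$x$ in $K+C_2\nu$ and once to $\hat x$ in $K+\hat b\nu$. The resulting points $z$
and $\hat z$ are both of the form $(a/2+o(a))\nu$. Each passage takes time at most
$a^3$ and has probability at least $a^{-C}$.

Let $S$ go from $x$ to $\B(z,\kap_0a)$, then to $\B(\hat z,\kap_0a)$ inside
$K+C_2\nu$, and then to $\B(\hat x,\kap_0)$, arriving at time $t$. For the middle
part, by \eqref{kmt} and up to an error $Ce^{-\kap a}$, it is enough that $W$ stay
in $K+a\nu/4$ and end in $\B(a\nu/2,\kap_0a/2)$. By \eqref{cone} this has
probability at least $\kap(a^2/t)^{p+d/2}$. Along the whole path $F(S_s)>b_s$, and
$h(S_t)\le\hat b+C$. So \eqref{fk} gives $1\ge a^{-C}t^{-p-d/2}e^{-\hat b}$. That
is, $b_t\ge-(p+d/2)\log t-C(\log\log t)^3$.\qed

\appendix

\section{Proof of Lemma \ref{Lwalk}}
By Donsker's theorem, $w^{-1}S_{w^2\cdot}$ converges in law to $W$ as $w\to\infty$.
So does $w^{-1}S^\gam_{w^2\cdot}$, because $\gam w\to0$. Applied along convergent
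sequences of parameters, the portmanteau theorem gives lower bounds for open events
and upper bounds for closed events, uniformly over compact sets of parameters.

(i) For large $a$ this follows from the above, since $W$ has positive probability
of staying near any linear path. In case (B), scaling covers all $a$. In case (M),
for $a$ in a compact subset of $(0,\infty)$, cut $[0,a^2]$ into $m$ equal
intervals. Require exactly one jump in each, lying in $\B((y+a^2v)/m,\,a/(4m))$. For
a fixed large $m$ this implies the stated event. Its probability is bounded below,
because the jump density is bounded below near $0$.

(ii) By the definition of $\la$ and the connectedness of $\Omega$, there is an
admissible $U$ with $\la(U)<\la+\eps/2$. Let $\B(0,2\kap_0)\subset U$. By the
eigenfunction expansion in $U$ and positivity of the ground state, there is $A$
such that
\[
\inf_{|x|\le\kap_0}\PP_x(W_s\in U\text{ for }s\le A',\ |W_{A'}|<\kap_0)
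\ge e^{-(\la+\eps/2)A'},\qquad A'\in[A,2A].
\]
For large $w$ the same holds for the rescaled $S^\gam$, with $\eps$ in place of
$\eps/2$. Split $[0,t]$ into intervals with lengths in $[Aw^2,2Aw^2]$ and use the
Markov property.

(iii) We have
$t^{-1}\log\sup_x\PP_x(W_s\in\Omega\text{ for }s\le t)\to-\la$. This is standard
for a bounded domain. For $\al>1$ it reduces to the bounded cross-section after a
linear change of variables that turns $\Sigma$ into the identity. For every
$\zeta>0$ we have $\overline\Omega\subset(1+2\zeta)\Omega-\zeta\nu$. By scaling,
there is therefore $A$ with
\[
\sup_x\PP_x(W_s\in\overline\Omega\text{ for }s\le A)\le\tfrac12e^{-(\la-\eps)A}.
\]
The event is closed. The starting point may be restricted to a compact set, using
translations along the axis if $\al>1$. So for large $w$ the rescaled $S$ satisfies
the same bound without the factor $\frac12$. Iterate over intervals of length
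$Aw^2$.

(iv) By \eqref{lip}, the $\eta r$-neighborhood of $\Gamma_\eta$ is contained in
\[
\Gamma'=\{x:|F(x)|\le C\eta r(r+|x'|)^{\al-1}\}.
\]
In this part the constants do not depend on $\eta\in(0,1)$. If $\al=1$, then
$\Gamma'$ meets each line parallel to $\nu$ in an interval of length at most
$C\eta r$. If $\al>1$, consider two points $a\nu+s_i\omega$ of $\Gamma'$, where
$0\le s_1<s_2$ and $\omega\in\theta^\perp$ is a unit vector. Then
\[
(s_2-s_1)s_2^{\al-1}\le s_2^\al-s_1^\al\le C\eta r(r+s_2)^{\al-1}.
\]
Treating $s_2\ge r$ and $s_2<r$ separately, we get $s_2-s_1\le C\eta^{1/\al}r$.
Integrate along lines in the first case and in cylindrical coordinates in the
second. This shows that $\Gamma'\cap\B(x,Ar)$ has volume at most
$C_A\eta^{1/\al}r^d$, uniformly in $x$.

By the central limit theorem, the increment of $S$ over time $r^2$ can be coupled
with $rW_1$, where $W_0=0$, to within $\eta r$ with probability $1-o(1)$. Since
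$W_1$ has a bounded density,
\[
\limsup_N\sup_x\PP_x(S_{r^2}\in\Gamma_\eta)\le\PP_0(|W_1|\ge A)+C_A\eta^{1/\al}.
\]
Let $\eta\to0$ and then $A\to\infty$.\qed

\end{document}
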